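\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Prop}[Def]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\ul}{\mathrm{ul}}

\title{The Underdense Instability of the Critical Friedmann Spacetime Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexander, Temple and Vogler represented the pressureless critical Friedmann spacetime as a saddle rest point $SM$. They showed that its smooth radial underdense perturbations tend to a rest point $M$, representing flat spacetime, at every order of a Taylor expansion about the center. We prove stability for the full Einstein--dust equations with zero cosmological constant, without symmetry and without a series expansion. Every irrotational solution on hyperbolic space which tends to $M$ at a power rate is nonlinearly future stable. These solutions include Lema\^itre--Tolman--Bondi spacetimes of arbitrarily large density contrast, and every member of the radial family $\mathcal F$ agrees near its center with one of them. The perturbations may rotate and may be small in $W^{6,p}$ for any finite $p\ge2$, while convergence to $M$ can fail for $p=\infty$. We also construct solutions without symmetry, parameterized by an open set of Riemannian metrics, which leave $SM$ at the Big Bang and tend to $M$ in the infinite future.
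\end{abstract}

\tableofcontents

\section{Introduction}

Following Smoller, Temple and Vogler \cite{STV}, Alexander, Temple and Vogler \cite{ATV,ATV2} wrote the spherically symmetric Einstein--dust equations in the self-similar variable $\xi=r/t$. Expanding in even powers of $\xi$ produces a nested sequence of autonomous systems, the STV-ODE. The critical Friedmann spacetime is a saddle rest point $SM$ of each system, and the Milne form of Minkowski space is a stable rest point $M$. The main result of \cite{ATV} concerns the family $\mathcal F$ of solutions whose leading coefficients follow the underdense orbit from $SM$ to $M$. Such solutions tend to $M$ at every order, and a subfamily $\mathcal F'$ also emerges from $SM$ at every order.

This leaves two questions. First, the result describes Taylor coefficients at the center, and the passage to the field equations assumes convergence of the series. Second, the perturbations are radial. Radial dust shells evolve independently and emit no gravitational waves, whereas a general perturbation eventually influences every dust particle. We answer both questions.

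\begin{Thm}[Informal statement of Theorems \ref{ThmStable}, \ref{ThmOrbit} and \ref{ThmLTB}]
Underdense radial dust spacetimes which are uniformly free of shell crossings are nonlinearly stable under perturbations without symmetry, however large their inhomogeneity. The perturbed spacetimes are future complete and tend to $M$. Moreover, every $3$-metric near a rotationally symmetric metric of pinched negative curvature and bounded geometry is the Big Bang datum of a dust spacetime connecting $SM$ to $M$.
\end{Thm}

\subsection{The Phase Portrait Without Symmetry}

Let $t$ be proper time along the dust, $\rho$ the density, $\chi$ the velocity gradient and $E$ the electric part of the Weyl tensor. With $\zeta=t^2\rho$, along each dust line
\begin{align*}
t\partial_t\zeta=2\zeta-\zeta\tr(t\chi),\qquad t\partial_t(t\chi)=t\chi-(t\chi)^2-\tfrac16\zeta I-t^2E.
\end{align*}
At a center of symmetry $E=0$, $\zeta=z_2$ and $t\chi=w_0I$, and this is the STV-ODE of order one. Its rest points are $SM=(\frac43,\frac23I)$ and $M=(0,I)$. Without symmetry, the dust lines are coupled through $E$, which propagates as a wave.

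Near $M$ the expansion damps the rescaled Weyl tensor like $t^{-1}$. Against this, waves arrive from a hyperbolic ball of radius $\ln t$, whose volume grows like $t^2$. We measure perturbations in $L^2$ with the weight $e^{-\alpha d(o,\cdot)}$, where $d$ is hyperbolic distance, and take the supremum over all base points $o$. The weight costs a factor $t^\alpha$, so decay survives for $\alpha<1$. Near $SM$ the same equations have a singular term of favorable sign, and the same norms can be propagated from $t=0$.

\subsection{Relation to Earlier Work}

Andersson and Moncrief \cite{AM} proved the vacuum stability of Milne spacetimes with closed slices. The closest earlier results are those of Fajman, Ofner and Wyatt \cite{FOW}, who treat dust near Milne on closed hyperbolic manifolds, and of Wang and Yuan \cite{WY}, who treat the Einstein--scalar field equations near Milne on $\HH$ in $L^2$-based spaces. The use of the Bianchi equations to obtain decay from the expansion comes from \cite{AM,WY}. Had\v zi\'c and Speck \cite{HS} treat dust with a positive cosmological constant, and Bernhardt, Fajman and Wyatt \cite{BFW} show that a polytropic pressure can stabilize the critical spacetime on the torus.

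In the present paper the background may be far from every Friedmann spacetime, and its inhomogeneity need not decay at spatial infinity. The perturbation need not be square integrable, and the connecting solutions are controlled on all of $0<t<\infty$. To our knowledge these results are new.

Several ingredients are classical. The comoving frame formulation is Friedrich's \cite{Fr}. The radial solutions are those of Lema\^itre, Tolman and Bondi (LTB), see \cite{Bo}, and their shell crossing criterion is due to Hellaby and Lake \cite{HL}. The expansion at the Big Bang goes back to Lifshitz and Khalatnikov \cite{LK}, and Anguige and Tod \cite{AT} solved the local problem for perfect fluids with data at an isotropic singularity. We give our own local argument because we need its estimates in weighted norms. The failure of isotropization in homogeneous open models goes back to Collins and Hawking \cite{CH}, and the example we use is Lukash's \cite{Lu}.

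\subsection{Conclusions}

The evolution from $SM$ to $M$ found in \cite{ATV} persists when the symmetry is broken. Two qualifications are needed. Membership of $\mathcal F$ does not by itself give a global solution, since shells may cross away from the center. Also, the solutions do not become homogeneous: $t^3\rho$ converges to a function which is in general not constant. We do not decide the borderline case $\alpha=1$, and the admissible size of the perturbation depends on the background.

\subsection{Outline of Paper}

Section \ref{S2} states the results and Section \ref{S3} sets up the equations. Section \ref{S4} proves stability near $M$, Section \ref{S5} constructs the connecting solutions and Section \ref{S6} treats the radial backgrounds. The first appendix proves the energy estimates. The second translates the radial result into the variables of \cite{ATV}.

\section{Statement of Results}\label{S2}

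We study $G=\rho\,u\otimes u$, where $\rho\ge0$ and $u$ is a unit timelike geodesic field. In comoving coordinates $u=\partial_t$ and
\begin{align}
g=-(dt-\beta)^2+g_t.\label{comoving}
\end{align}
Here $g_t$ is a Riemannian metric on the space of dust lines, and the one-form $\beta$ is independent of $t$ because $\mathcal L_uu^\flat=0$. We call the solution \emph{irrotational} when $\beta=0$. Cauchy data $\mathcal D$ consist of the induced metric, the second fundamental form, $\rho$ and $\beta$. We write $E,H$ for the electric and magnetic parts of the Weyl tensor relative to $u$.

The space of dust lines is hyperbolic space $\HH$, with metric $\gamma$, connection $\nabla$ and distance $d$. Let $C_b^\infty$ denote the tensors all of whose covariant derivatives are bounded. Define
\begin{align*}
\|F\|_{k,\alpha}^2=\sup_{o\in\HH}\sum_{j\le k}\int_{\HH}|\nabla^jF|^2e^{-2\alpha d(o,\cdot)},\qquad
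\|F\|_{k,\ul}=\sup_{o\in\HH}\|F\|_{H^k(B(o,1))}.
\end{align*}
Then $\|F\|_{C^{k-2}}\le C\|F\|_{k,\ul}\le C\|F\|_{k,\alpha}$. Since a ball of radius $R$ has volume $O(e^{2R})$, the parameter $\alpha$ has the following meaning.
\begin{itemize}
\item For $\alpha=0$ the norm is that of $H^k$. For $\alpha>1$ it is equivalent to $\|\cdot\|_{k,\ul}$.
\item For $2<p<\infty$ and $\alpha>1-\frac2p$, H\"older's inequality gives $\|F\|_{k,\alpha}\le C\|F\|_{W^{k,p}}$. Thus any exponential decay rate, however slow, is covered by some $\alpha<1$.
\item For $\alpha>\frac12$ the norm is finite for every $F\in C_b^\infty$ supported within bounded distance of a totally geodesic plane. Such an $F$ need not decay.
\end{itemize}

\begin{Def}\label{DefEnds}
An irrotational solution on $[t_0,\infty)\times\HH$, $t_0>0$, is \emph{asymptotically Milne with rate} $\mu\in(0,1]$ if $t^{-2}g_t\ge c\gamma$ for some $c>0$ and
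\begin{align*}
\big|(t\partial_t)^j\nabla^k(t^{-2}g_t-\gamma)\big|\le C_{jk}t^{-\mu},\qquad j,k\ge0.
\end{align*}
An irrotational solution has a \emph{self-similar Big Bang with datum} $h$ if $h\in C_b^\infty$, $h\ge c\gamma$ and, on some interval $0<t\le t_1$,
\begin{align*}
\big|(t\partial_t)^j\nabla^k(t^{-4/3}g_t-h)\big|\le C_kt^{2/3},\qquad j=0,1,\quad k\ge0.
\end{align*}
\end{Def}

Our main result is the following. Bars denote background quantities.

\begin{Thm}\label{ThmStable}
Let $\bar g$ be asymptotically Milne with rate $\mu$ and with data $\bar{\mathcal D}$ at $t_0$. Fix $0\le\alpha<1$ and $0<\nu<\min\{\mu,1-\alpha\}$. There exist $\varepsilon_0,C>0$ with the following property. If $\mathcal D\in C_b^\infty$ satisfies the constraints and
\begin{align*}
\varepsilon:=\|\mathcal D-\bar{\mathcal D}\|_{6,\alpha}\le\varepsilon_0,
\end{align*}
then $\mathcal D$ has a smooth development of the form (\ref{comoving}) on $[t_0,\infty)\times\HH$. It is globally hyperbolic and future causally geodesically complete. There are a complete metric $\gamma_\infty$ of curvature $-1$ and a function $\rho_\infty$ such that, uniformly on $\HH$,
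\begin{align}
|t^{-2}g_t-\gamma_\infty|+|t^3\rho-\rho_\infty|+|t\chi-I|+t^2(|E|+|H|)\le Ct^{-\nu}.\label{decay}
\end{align}
Moreover, $\|\gamma_\infty-\gamma\|_{4,\alpha}+\|\rho_\infty-\bar\rho_\infty\|_{4,\alpha}\le C\varepsilon$.
\end{Thm}

Admissible data are plentiful. When $\inf\bar\rho>0$ at $t_0$, the metric and second fundamental form can be perturbed freely, since the constraints then determine $\rho$ and $\beta$ algebraically.

The next theorem is the counterpart of $\mathcal F'$ without symmetry.

\begin{Thm}\label{ThmOrbit}
Let $\bar g$ be a solution on $(0,\infty)\times\HH$ which has a self-similar Big Bang with datum $\bar h$ and is asymptotically Milne on $[t_0,\infty)$ for every $t_0>0$. Fix $\alpha,\nu$ as above. There exists $\varepsilon_0>0$ such that every metric $h\in C_b^\infty$ with $\|h-\bar h\|_{8,\alpha}\le\varepsilon_0$ is the datum of a unique irrotational solution on $(0,\infty)\times\HH$ with a self-similar Big Bang. This solution is future causally geodesically complete and satisfies (\ref{decay}) for $t\ge1$. As $t\to0$, uniformly on $\HH$,
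\begin{align*}
(t^2\rho,t\chi)\to\big(\tfrac43,\tfrac23I\big),\qquad g_t=t^{4/3}\Big(h-\tfrac95t^{2/3}P_h+O(t)\Big),
\end{align*}
where $P_h=\mathrm{Ric}(h)-\frac14\mathrm{Scal}(h)h$.
\end{Thm}

We now describe the radial backgrounds. Let $\Psi$ be the open Friedmann scale factor satisfying $\Psi'^2=1+\frac4{9\Psi}$ and $\Psi(0)=0$. Explicitly,
\begin{align}
\Psi(y)=\tfrac49\sinh^2\theta,\qquad y=\tfrac29(\sinh2\theta-2\theta).\label{param}
\end{align}
Set $\vartheta(y)=3y\Psi'/\Psi-2$. Given functions $K(r)>0$ and $t_B(r)$, put
\begin{align*}
y=K^{3/2}(t-t_B),\qquad a=K^{-1}\Psi(y),\qquad R=ra.
\end{align*}
The associated LTB solution \cite{Bo} is
\begin{align}
g=-dt^2+\frac{R_r^2}{1+Kr^2}dr^2+R^2d\Omega^2,\qquad\rho=\frac4{3a^2R_r}.\label{LTB}
\end{align}
Differentiating $a$ in $r$ gives
\begin{align}
R_r=a(1+\lambda),\qquad\lambda=q\,\vartheta(y)-rt_B'\frac{\dot a}a,\qquad q=\frac{rK'}{2K}.\label{lambda}
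\end{align}
Thus shells cross where $1+\lambda=0$. Finally, let $\bar h=dr^2/(1+Kr^2)+r^2d\Omega^2$.

\begin{Thm}\label{ThmLTB}
Let $K$ and $t_B$ be smooth functions of $r^2$. Assume $\inf K>0$, and that $(r\partial_r)^kK$ and $(r\partial_r)^kt_B$ are bounded for each $k\ge0$.
\begin{enumerate}
\item[(i)] If $t_0>\max\{0,\sup t_B\}$ and $\inf_{t\ge t_0,\,r\ge0}(1+\lambda)>0$, then (\ref{LTB}) is asymptotically Milne with every rate $\mu<1$, and
\begin{align*}
\rho_\infty=\frac4{3K^{3/2}(1+q)}.
\end{align*}
\item[(ii)] Let $t_B=0$. If the sectional curvatures of $\bar h$ have a negative upper bound, then (\ref{LTB}) satisfies the hypotheses of Theorem \ref{ThmOrbit}. If $\bar h$ has a positive sectional curvature somewhere, the density blows up in finite time.
\item[(iii)] Every smooth solution in $\mathcal F$, from any time $t_0>0$ in its domain, agrees on some comoving tube $\{t\ge t_0,\ r\le\delta\}$ with a spacetime as in (i).
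\end{enumerate}
\end{Thm}

Constant $K$ with $t_B=0$ gives the $k<0$ Friedmann spacetimes. The choice $K=\exp\big(c\sin(\frac12\ln(1+r^2))\big)$, $t_B=0$ satisfies (ii) for $0<c<2$. Its limiting density oscillates out to spatial infinity, and $\sup\rho_\infty/\inf\rho_\infty\to\infty$ as $c\to2$.

The range of $\alpha$ is optimal up to the endpoint.

\begin{Prop}\label{PropSharp}
For $\alpha>1$ the convergence (\ref{decay}) in Theorem \ref{ThmStable} fails, already for the Milne background.
\end{Prop}

\section{The Equations in a Comoving Frame}\label{S3}

Write $\gamma=dx^2+e^{2x}(dy_1^2+dy_2^2)$ and fix the orthonormal frame $(f_j)=(\partial_x,e^{-x}\partial_{y_1},e^{-x}\partial_{y_2})$. Its connection coefficients $\Gamma^\circ_{ijl}=\gamma(\nabla_{f_i}f_j,f_l)$ are constants. We use this frame to identify arrays of components with tensors on $\HH$. The symbol $A*B$ denotes a bilinear expression with constant coefficients.

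Let $(u,e_1,e_2,e_3)$ be a $g$-orthonormal frame, parallel along $u$. With $\nabla^g$ the spacetime connection, write
\begin{align*}
e_i=e_i^jf_j+b_i\partial_t,\qquad\nabla^g_{e_i}u=\chi_{ij}e_j,\qquad\Gamma_{ijl}=g(\nabla^g_{e_i}e_j,e_l).
\end{align*}
The slices $t=\mathrm{const}$ are spacelike when $|b|<1$. Let $\chi^\circ$ be the tracefree part of $\chi$, let $\sigma$ be the symmetric part of $\chi^\circ$ and set $W=(E,H)$. The identity $[u,e_i]=-\chi_{ij}e_j$, together with the Ricci and Bianchi identities, gives \cite{EvE,Fr}:
\begin{align}
\partial_te&=-\chi e,\qquad\partial_tb=-\chi b,\qquad\partial_t\Gamma_{ijl}=-\chi_{in}\Gamma_{njl}+\Lambda(H)_{ijl},\label{eq1}\\
\partial_t\rho&=-\rho\tr\chi,\qquad\partial_t\chi=-\chi^2-E-\tfrac16\rho I,\label{eq2}\\
\partial_tW&=(\curl H,-\curl E)-(\tr\chi)W+\chi^\circ*W-\tfrac12(\rho\sigma,0).\label{eq3}
\end{align}
Here $e=(e_i^j)$, the map $\Lambda$ is linear with constant coefficients, and
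\begin{align*}
(\curl E)_{jl}=\epsilon_{in(j}D_{|i|}E_{l)n},\qquad D_iE_{jl}=e_i(E_{jl})-\Gamma_{ijn}E_{nl}-\Gamma_{iln}E_{jn}.
\end{align*}
No derivative of $\rho$ or $\chi$ occurs on the right hand sides.

Write $(\curl H,-\curl E)=J^iD_iW$. If $\Omega_\omega$ is the matrix of the cross product with a vector $\omega$, then $\omega_iJ^i(E,H)=\frac12([\Omega_\omega,H],-[\Omega_\omega,E])$. On symmetric matrices the map $\frac12[\Omega_\omega,\cdot]$ is skew, has norm at most $|\omega|$ and annihilates $I$. Hence the $J^i$ are symmetric and
\begin{align}
\|\omega_iJ^i\|\le|\omega|.\label{symbol}
\end{align}
The coefficient of $\partial_tW$ in (\ref{eq3}) is $I-b_iJ^i$, so (\ref{eq1})--(\ref{eq3}) is symmetric hyperbolic when $|b|<1$.

\begin{Lemma}\label{LemLocal}
Take constraint-satisfying data and an initial frame in $C_b^\infty$, with $e^{-1}$ bounded and $|b|\le\frac12$. Then (\ref{eq1})--(\ref{eq3}) has a unique solution, in $C_b^\infty$ locally uniformly in time, and it defines a solution of the Einstein--dust equations. It continues as long as $|b|\le\frac12$ and the unknowns stay bounded in $\|\cdot\|_{4,\ul}$.
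\end{Lemma}

\begin{proof}
Existence, uniqueness and continuation are the standard theory of symmetric hyperbolic systems in uniformly local spaces \cite{Ka}. It transfers to $\HH$ by homogeneity and finite propagation speed. The matrix $e$ stays invertible by (\ref{eq1}), so declaring $(\partial_t,e_i)$ orthonormal defines $g$.

Smooth Einstein--dust data have a local development \cite{FB}. Its frame variables solve (\ref{eq1})--(\ref{eq3}), and so coincide locally with our solution. Consequently, in a truncated backward cone, the set of times up to which our solution comes from an Einstein--dust spacetime is open, after an arbitrarily small shrinking of the cone. It is closed by continuity. Such cones cover the domain of the solution.
\end{proof}

Call a positive function $w$ a \emph{weight} if $\ln w$ is Lipschitz with constant at most $3$, and put $\|F\|_{k,w}^2=\sum_{j\le k}\int|\nabla^jF|^2w^2$. A weight is comparable to a constant on each unit ball. Summing the local Sobolev product inequalities over a cover of bounded overlap gives, for $k\ge4$ and $j\le k$,
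\begin{align}
\|FG\|_{j,w}\le C\|F\|_{k,\ul}\|G\|_{j,w},\qquad\|[\nabla^j,F]G\|_{0,w}\le C\|F\|_{k,\ul}\|G\|_{j-1,w},\label{product}
\end{align}
where $j\ge1$ in the second inequality and $C$ is independent of $w$. We write $w_o=e^{-\alpha d(o,\cdot)}$.

\begin{Lemma}\label{LemFinite}
On a bounded interval $[s_0,s_1]$ consider
\begin{align*}
M^0(U)\partial_sU+\mathcal N(s)U=M^j(U)f_jU+F(s,U),
\end{align*}
with $M^0,M^j,F$ smooth, $M^0,M^j$ symmetric and $M^0\ge\frac12I$. Assume either that $\mathcal N=0$, or that $M^0=I$ and $\mathcal N(s)$ is a nonnegative symmetric matrix independent of position. The following hold for $C_b^\infty$ solutions, with constants independent of $\mathcal N$.
\begin{enumerate}
\item[(i)] If $M^0=I$, then on an interval whose length depends only on $\|U(s_0)\|_{4,\ul}$, each $\|U\|_{k,\ul}$, $k\ge4$, is bounded in terms of its initial value.
\item[(ii)] Let $k\ge4$, and let $U,\bar U$ be solutions with $\|U\|_{k,\ul}+\|\bar U\|_{k+1,\ul}\le L$. For $0\le\alpha<1$ and for $\alpha=2$,
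\begin{align*}
\|(U-\bar U)(s)\|_{k,\alpha}\le C(k,L)\|(U-\bar U)(s_0)\|_{k,\alpha}.
\end{align*}
\end{enumerate}
\end{Lemma}

The proof is given in Section \ref{A1}.

\section{The Stability of $M$}\label{S4}

\subsection{The Rescaled System}

Let $\tau=\ln t$, denote $\partial_\tau$ by a prime, and set
\begin{align*}
\hat e=te,\qquad\hat\Gamma=t\Gamma,\qquad\zeta=t^2\rho,\qquad X=t\chi-I,\qquad\hat W=(\hat E,\hat H)=t^2W.
\end{align*}
Split the unknown $Z=(N,Y)$ into a neutral part and a decaying part:
\begin{align*}
N=(\hat e-I,\ \hat\Gamma-\Gamma^\circ),\qquad Y=(b,\zeta,X,\hat W).
\end{align*}
The Milne spacetime is $Z=0$. We have $te_i=\hat e_i^jf_j+b_i\partial_\tau$, and the array $\hat\Gamma_i-\hat e_i^j\Gamma_j^\circ$ is linear in $N$. Therefore (\ref{eq1})--(\ref{eq3}) become
\begin{align}
\hat e'&=-X\hat e,\qquad\hat\Gamma'=X*\hat\Gamma+\Lambda(\hat H),\label{r1}\\
b'&=-b-Xb,\qquad\zeta'=-\zeta-\zeta\tr X,\label{r2}\\
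X'&=-X-\hat E-\tfrac16\zeta I-X^2,\label{r3}\\
(I-b_iJ^i)\hat W'&=\hat e_i^jJ^i\nabla_j\hat W-\hat W+N*\hat W+Y*Y.\label{r4}
\end{align}
The damping term in (\ref{r4}) is the sum of $2\hat W$ from the rescaling and $-3\hat W$ from $\tr\chi$.

For the background, solve the linear transport equation in (\ref{r1}) from $\tau=\infty$ with $\hat e\to I$. This gives a parallel orthonormal frame. By Definition \ref{DefEnds}, $\bar N$ and $\bar X$ are $O(e^{-\mu\tau})$ with all derivatives, and $\bar b=0$. Equation (\ref{r3}) gives the same bound for the background values of $\hat E$ and $\zeta$, and the Codazzi equation gives it for $\hat H$. Thus
\begin{align}
\|\bar Z\|_{C^k}+\|\bar Z'\|_{C^k}\le C_ke^{-\mu\tau},\qquad k\ge0.\label{background}
\end{align}

The essential estimate is the following lemma, proved in Section \ref{A2}.

\begin{Lemma}\label{LemDamp}
Fix $0<\nu_1<1-\alpha$. There exist $\kappa,\delta_0,C>0$, independent of $o$, with the following property. Let $Z$ solve (\ref{r1})--(\ref{r4}) with $\|Z\|_{4,\ul}\le\delta_0$. Let $V\in C_b^\infty$ solve
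\begin{align}
(I-b_iJ^i)V'=\hat e_i^jJ^i\nabla_jV-V+G,\label{linear}
\end{align}
with $\|V\|_{4,w_o}$ and $\|G\|_{4,w_o}$ locally bounded in time. Then
\begin{align*}
\mathcal E[V]=\Big(\sum_{k\le4}\kappa^{2k}\int\big\langle\nabla^kV,(I-b_iJ^i)\nabla^kV\big\rangle w_o^2\Big)^{1/2}
\end{align*}
is equivalent to $\|V\|_{4,w_o}$ and satisfies $\mathcal E'\le-\nu_1\mathcal E+C\|G\|_{4,w_o}$.
\end{Lemma}

\subsection{Proof of Theorem \ref{ThmStable}: Global Existence}

Choose the initial frame by projecting the background frame orthogonally to $u$ and applying Gram--Schmidt. By the Gauss, Codazzi and Einstein equations, $Z(\tau_0)$ is a smooth function of the $2$-jets of $\mathcal D$ and of the background frame. Write $\Delta Z=Z-\bar Z$. Then (\ref{product}) gives
\begin{align*}
\|\Delta Z(\tau_0)\|_{4,\alpha}\le C\varepsilon.
\end{align*}

Fix $\nu_1\in(\nu,1-\alpha)$, and let $\delta\le\delta_0$ be a small constant chosen below. Choose $\tau_1\ge\tau_0$ so that $e^{-\mu\tau}+\|\bar Z\|_{4,\ul}\le\delta/2$ for $\tau\ge\tau_1$. Consider the maximal interval on which the solution exists and
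\begin{align}
\|\Delta Z\|_{4,\ul}\le\delta/2.\label{bootstrap}
\end{align}
There $|b|\le\frac12$, since $\bar b=0$. Lemma \ref{LemFinite}(ii) shows that $\|\Delta Z\|_{4,\alpha}$ is locally bounded in time, and that it is at most $C(\tau_1)\varepsilon$ for $\tau\le\tau_1$.

Now let $\tau\ge\tau_1$, fix $o$ and abbreviate $\|\cdot\|=\|\cdot\|_{4,w_o}$. Writing $\bar W$ for the background value of $\hat W$, the difference $V=\Delta\hat W$ solves (\ref{linear}) with
\begin{align*}
G=\Delta b_iJ^i\bar W'+\Delta\hat e_i^jJ^i\nabla_j\bar W+\Delta N*\bar W+N*\Delta\hat W+\Delta(Y*Y).
\end{align*}
By (\ref{product}) and (\ref{background}),
\begin{align*}
\|G\|\le C\delta\|\Delta Y\|+Ce^{-\mu\tau}\|\Delta N\|.
\end{align*}
The undamped variable $\Delta N$ thus enters only with a decaying coefficient. Equations (\ref{r2}) and (\ref{r3}) give
\begin{align*}
\big(\|\Delta b\|+\|\Delta\zeta\|\big)'&\le-\big(\|\Delta b\|+\|\Delta\zeta\|\big)+C\delta\|\Delta Y\|,\\
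\|\Delta X\|'&\le-\|\Delta X\|+C\big(\mathcal E[V]+\|\Delta\zeta\|\big)+C\delta\|\Delta Y\|.
\end{align*}
The constants here do not depend on $\delta$. Define
\begin{align*}
\mathcal Y=\mathcal E[V]+\|\Delta b\|+\|\Delta\zeta\|+\kappa_1\|\Delta X\|.
\end{align*}
First choose $\kappa_1$ with $C\kappa_1\le\frac12(\nu_1-\nu)$. Then choose $\delta$ so that all the terms $C\delta\|\Delta Y\|$ together contribute at most $\frac12(\nu_1-\nu)\mathcal Y$. Lemma \ref{LemDamp} and (\ref{r1}) yield
\begin{align*}
\mathcal Y'\le-\nu\mathcal Y+Ce^{-\mu\tau}\|\Delta N\|,\qquad\|\Delta N\|'\le C\mathcal Y+Ce^{-\mu\tau}\|\Delta N\|.
\end{align*}
Hence $\Phi=e^{\nu\tau}\mathcal Y+\|\Delta N\|$ satisfies
\begin{align*}
\Phi'\le C\big(e^{-(\mu-\nu)\tau}+e^{-\nu\tau}\big)\Phi.
\end{align*}
The coefficient is integrable, so $\Phi(\tau)\le C\Phi(\tau_1)\le C\varepsilon$. Taking the supremum over $o$ gives
\begin{align}
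e^{\nu\tau}\|\Delta Y\|_{4,\alpha}+\|\Delta N\|_{4,\alpha}\le C\varepsilon.\label{main}
\end{align}
For small $\varepsilon_0$ this strictly improves (\ref{bootstrap}). By Lemma \ref{LemLocal} the solution is global, and (\ref{main}) holds for all $\tau\ge\tau_0$.

\subsection{Proof of Theorem \ref{ThmStable}: Asymptotics and Completeness}

By (\ref{background}) and (\ref{main}), $\|Y\|_{4,\ul}\le Ce^{-\nu\tau}$. By (\ref{r1}), $N$ converges in $\|\cdot\|_{4,\ul}$, hence in $C^2$, at the same rate. Its limit satisfies $\|N_\infty\|_{4,\alpha}\le C\varepsilon$. Let $\gamma_\infty$ be the metric for which the limit of the frame $\hat e_i^jf_j$ is orthonormal. It is uniformly equivalent to $\gamma$, and therefore complete.

Equation (\ref{r2}) gives $(t^3\rho)'=-t^3\rho\tr X$. Integrating this and using (\ref{product}) and (\ref{main}) gives the assertions about $\rho_\infty$. This proves (\ref{decay}) and the final estimate of the theorem.

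To identify $\gamma_\infty$, use the structure equations
\begin{align*}
[e_i,e_j]&=(\Gamma_{ijl}-\Gamma_{jil})e_l+(\chi_{ij}-\chi_{ji})u,\\
g(\mathrm{Rm}(e_i,e_j)e_l,e_n)&=e_i\Gamma_{jln}-e_j\Gamma_{iln}+(\Gamma*\Gamma)_{ijln}+\chi_{jl}\chi_{in}-\chi_{il}\chi_{jn}.
\end{align*}
The first three terms in the second line are the usual expression for the curvature of a $3$-metric in an orthonormal frame. Multiply by $t^2$ and let $t\to\infty$. We have $b\to0$, $t\chi\to I$ and $t^2\mathrm{Rm}\to0$. The first equation shows that $\hat\Gamma$ tends to the Levi-Civita connection of $\gamma_\infty$. The second then shows that its sectional curvature is $-1$.

Finally, write a future causal tangent vector as $p^0u+p^ie_i$ with $|p|\le p^0$. Its $t$-component $p^0+b\cdot p$ lies between $\frac12p^0$ and $\frac32p^0$. Since $\hat e$ is bounded, causal curves have bounded $\gamma$-speed with respect to $\tau$. Thus the slices are Cauchy surfaces, and every future inextendible causal curve reaches $t=\infty$. Along a geodesic the affine derivative of $p^0$ is $-\chi_{ij}p^ip^j$. So $p^0$ is bounded on bounded $t$-intervals, and it is nonincreasing once $|t\chi-I|<1$. The affine derivative of $t$ is therefore bounded, and the geodesic is future complete.\qed

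\subsection{Proof of Proposition \ref{PropSharp}}

For small $m>0$ let $p\in(\frac12,1)$ solve $p(1-p)=\sinh^2m$. Let $\Pi(s)$ be the matrix $\mathrm{diag}(e^m,e^{-m})$ conjugated by the rotation through angle $s$. Then $\Pi^{-1}\partial_s\Pi$ has eigenvalues $\pm2\sinh m$. Consider the Lukash wave
\begin{align*}
g=-dt^2+p^{-2}t^2dx^2+t^{2p}e^{2x}\,\Pi_{AB}(\ln t+x/p)\,dy_Ady_B.
\end{align*}
In the null coordinates $n_\pm=te^{\pm x/p}$ it is $-dn_+dn_-+n_+^{2p}\Pi_{AB}(\ln n_+)dy_Ady_B$. Its only possibly nonzero Ricci component is $2(p-p^2-\sinh^2m)/n_+^2=0$. So it solves our equations with $\rho=0$ and $u=\partial_t$.

As $m\to0$, its data at $t=1$ tend to the Milne data in every $C^k$ norm, and hence in $\|\cdot\|_{6,\alpha}$ for $\alpha>1$. But $t\chi$ has the eigenvalues $1$ and $p\pm\sinh m$ for all $t$, so it does not tend to $I$.\qed

\section{The Unstable Manifold of $SM$}\label{S5}

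In this section the solutions are irrotational, so $b=0$ and $\chi$ is symmetric. Put $\ell=t^{2/3}$ and $\eta=3t^{1/3}$, so that $\partial_\eta=\ell\partial_t$. Define $\tilde e=\ell e$, $\tilde\Gamma=\ell\Gamma$, $\tilde H=\ell^2H$, and symmetric matrices $S,T$ by
\begin{align}
\ell\chi=\frac2\eta I+\eta S,\qquad\ell^2\big(E+\tfrac16\rho I\big)=\frac2{\eta^2}I+T.\label{ST}
\end{align}
In particular $\ell^2\rho=12\eta^{-2}+2\tr T$. Substitution in (\ref{eq1})--(\ref{eq3}) gives
\begin{align}
\partial_\eta\tilde e&=-\eta S\tilde e,\qquad\partial_\eta\tilde\Gamma=\eta S*\tilde\Gamma+\Lambda(\tilde H),\label{f1}\\
\partial_\eta S+\eta^{-1}(3S+T)&=-\eta S^2,\label{f2}\\
\partial_\eta T+\eta^{-1}(6S+2T)&=\curl\tilde H+\eta S*T,\label{f3}\\
\partial_\eta\tilde H+2\eta^{-1}\tilde H&=-\curl T+\eta S*\tilde H,\label{f4}
\end{align}
where the curls are formed with $\tilde e$ and $\tilde\Gamma$. The trace of (\ref{f3}) is the equation for $\rho$, and the trace of $T$ does not contribute to $\curl T$.

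In the unknown $U=(\tilde e,\tilde\Gamma,\sqrt6S,T,\tilde H)$ this system has the form in Lemma \ref{LemFinite} with $M^0=I$. Indeed, the singular terms act on $(\sqrt6S,T)$ by
\begin{align*}
\frac1\eta\begin{pmatrix}3&\sqrt6\\ \sqrt6&2\end{pmatrix},
\end{align*}
and this symmetric matrix has eigenvalues $0$ and $5/\eta$.

The Gauss equation reads $\mathrm{Ric}(g_t)=E+\frac23\rho I-(\tr\chi)\chi+\chi^2$. With $\tilde g=\ell^{-2}g_t$ and $Q=T-2S$, it becomes, in the frame $\tilde e$,
\begin{align}
\mathrm{Ric}(\tilde g)=Q+(\tr Q)I+\eta^2\big(S^2-(\tr S)S\big).\label{Gauss}
\end{align}

For a metric $h$, let $e_h$ be the frame obtained from $(f_j)$ by Gram--Schmidt and let $\Gamma_h$ be its connection coefficients. Let $U_0[h]$ be the value of $U$ given by
\begin{align*}
(\tilde e,\tilde\Gamma,S,T,\tilde H)=\big(e_h,\ \Gamma_h,\ -\tfrac15P_h,\ \tfrac35P_h,\ 0\big).
\end{align*}

\begin{Lemma}\label{LemBang}
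Every $h\in C_b^\infty$ with $h\ge c\gamma$ is the datum of a unique solution with a self-similar Big Bang on an interval $0<\eta\le\eta_1$. In the parallel frame with $\tilde e\to e_h$, we have $U=U_0[h]+O(\eta)$ in every $C^k$ norm. The time $\eta_1$ and the bound for $\|U\|_{6,\ul}$ depend only on $c$ and $\|h\|_{8,\ul}$.
\end{Lemma}

\begin{proof}
\emph{Existence.} Let $\eta_n\to0$. At $\eta_n$ prescribe $g_t=\ell^2h$ and $S=0$, and define $\rho$ by the Hamiltonian constraint. The momentum constraint holds because $\chi$ is a constant multiple of $I$. The Codazzi equation gives $\tilde H=0$, and (\ref{Gauss}) gives $T=P_h$. So $\rho>0$ for large $n$, and the initial value of $U$ is independent of $n$.

By Lemmas \ref{LemLocal} and \ref{LemFinite}(i), the developments exist on $[\eta_n,\eta_1]$, with $\eta_1$ and all the bounds for $\|U\|_{k,\ul}$ independent of $n$. By (\ref{f1}), $\tilde e-e_h=O(\eta^2)$ in every $C^k$ norm, uniformly in $n$. A subsequence converges smoothly on compact subsets of $(0,\eta_1]\times\HH$. The limit solves the Einstein--dust equations and obeys the same bounds. Since $S$ is bounded in every $C^k$ norm, (\ref{f1}) shows that it has a self-similar Big Bang with datum $h$.

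\emph{The limit at $\eta=0$.} Take any solution with a self-similar Big Bang and datum $h$. By Definition \ref{DefEnds}, the tensor $S=(2\eta)^{-1}\tilde g^{-1}\partial_\eta\tilde g$ is bounded in every $C^k$ norm. So (\ref{f1}) can be solved with $\tilde e\to e_h$. By (\ref{Gauss}) and the Codazzi equation, all of $U$ is bounded in every $C^k$ norm. Equations (\ref{f2})--(\ref{f4}) then give
\begin{align*}
\partial_\eta\big(\eta^5(T+3S)\big)=O(\eta^5),\qquad\partial_\eta(\eta^2\tilde H)=O(\eta^2).
\end{align*}
Hence $T+3S=O(\eta)$ and $\tilde H=O(\eta)$. By (\ref{Gauss}), $T-2S=P_h+O(\eta^2)$. Thus $U=U_0[h]+O(\eta)$.

\emph{Uniqueness.} Apply Lemma \ref{LemFinite}(ii) with $\alpha=2$ to two such solutions and let $s_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOrbit}]
For small $\varepsilon_0$, Lemma \ref{LemBang} provides solutions $U$ with data $h$ on a common interval $(0,\eta_1]$. By uniqueness, the solution $\bar U$ with datum $\bar h$ is the background. The value $U_0[h]$ is a smooth function of the $2$-jet of $h$, so
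\begin{align*}
\|U_0[h]-U_0[\bar h]\|_{6,\alpha}\le C\|h-\bar h\|_{8,\alpha}.
\end{align*}
The $O(\eta)$ remainder in Lemma \ref{LemBang} is only uniformly local, so we pass to the initial time with integrable weights. Apply (\ref{weighted}) below with $k=6$ and the weight $w_{o,R}$ defined there. Let first $s_0\to0$ and then $R\to\infty$, and take the supremum over $o$. This gives
\begin{align*}
\|(U-\bar U)(\eta_1)\|_{6,\alpha}\le C\|h-\bar h\|_{8,\alpha}.
\end{align*}
The Cauchy data at $\eta_1$ are smooth functions of $U$, so they obey the same bound. Theorem \ref{ThmStable} continues the solution to $t=\infty$, and the continuation is unique by Lemma \ref{LemLocal}.

The limit of $(t^2\rho,t\chi)$ follows from (\ref{ST}). The expansion of $g_t$ follows by integrating $\partial_\eta\tilde g=-\frac25\eta P_h+O(\eta^2)$ and using $\eta^2=9t^{2/3}$.
\end{proof}

\section{Lema\^itre--Tolman--Bondi Spacetimes}\label{S6}

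In this section we prove Theorem \ref{ThmLTB}. We need three properties of $\Psi$.

First, $\Psi'$ is decreasing and $\Psi^{1/2}\Psi'$ is increasing. Integrating from $0$ gives $\frac23<y\Psi'/\Psi<1$, that is, $0<\vartheta<1$.

Second, by (\ref{param}), $y^{-2/3}\Psi$ and $\vartheta$ are analytic functions of $y^{2/3}$ near $0$, with values $1$ and $0$ there.

Third, again by (\ref{param}), for $y\ge y_0>0$, $\mu<1$ and $k\ge0$,
\begin{align}
\big|(y\partial_y)^k(\Psi/y-1)\big|+\big|(y\partial_y)^k(\vartheta-1)\big|\le Cy^{-\mu}.\label{Psi}
\end{align}

\subsection{Proof of (i)}

Put $h_{\rm rad}=dr^2/(1+Kr^2)$. By (\ref{LTB}) and (\ref{lambda}),
\begin{align}
g_t=a^2\big[\bar h+\lambda(2+\lambda)h_{\rm rad}\big].\label{gt}
\end{align}
Since $\lambda\to q$ as $t\to\infty$, the hypothesis gives $\inf(1+q)>0$. The function $s=r\sqrt K$ has derivative $\sqrt K(1+q)$, so it is a smooth global radial coordinate. We identify space with $\HH$ by
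\begin{align*}
\gamma=\frac{ds^2}{1+s^2}+s^2d\Omega^2=K\big[\bar h+q(2+q)h_{\rm rad}\big].
\end{align*}
The metrics $\gamma$, $\bar h$ and $t^{-2}g_t$ are uniformly equivalent for $t\ge t_0$.

We claim that the following belong to $C_b^\infty$:
\begin{align}
K^{\pm1},\quad t_B,\quad q,\quad rt_B',\quad\bar h,\quad q\,h_{\rm rad},\quad rt_B'h_{\rm rad}.\label{list}
\end{align}
On $r\le1$ they are smooth in Cartesian coordinates, because $q$ and $rt_B'$ are $r^2$ times smooth functions of $r^2$, and $r\,dr$ is smooth. On $r\ge1$ the radial unit vector of $\gamma$ is
\begin{align*}
(r^{-2}+K)^{1/2}K^{-1/2}(1+q)^{-1}\,r\partial_r,
\end{align*}
and its covariant derivatives are bounded there. So the assumed bounds on $(r\partial_r)^kK$ and $(r\partial_r)^kt_B$ prove the claim.

Now
\begin{align*}
t^{-2}g_t-\gamma=\Big(\frac{a^2}{t^2}-K\Big)\big[\bar h+\lambda(2+\lambda)h_{\rm rad}\big]+K(2+\lambda+q)(\lambda-q)h_{\rm rad},
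\end{align*}
where
\begin{align*}
\frac at=\sqrt K\,\frac{\Psi(y)}y\Big(1-\frac{t_B}t\Big),\qquad\lambda-q=(\vartheta-1)q-\frac{\vartheta+2}{3(t-t_B)}\,rt_B'.
\end{align*}
The ratio $y/t$ is bounded above and below. Hence (\ref{Psi}) and (\ref{list}) give the estimates of Definition \ref{DefEnds}. The formula for $\rho_\infty$ follows from $\rho=4/(3a^3(1+\lambda))$.

\subsection{Proof of (ii)}

The sectional curvatures of $\bar h$ range between $-K$, on the planes tangent to the spheres, and $-K(1+q)$, on the radial planes. When $t_B=0$,
\begin{align*}
1+\lambda=(1-\vartheta)+\vartheta(1+q).
\end{align*}
A negative upper bound on the curvature means $\inf(1+q)>0$. Then (i) applies for every $t_0>0$. Near $t=0$, both $t^{-2/3}a$ and $\vartheta$ are analytic functions of $Kt^{2/3}$, with initial values $1$ and $0$. So (\ref{gt}) and (\ref{list}) give a self-similar Big Bang with datum $\bar h$.

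If some sectional curvature is positive, then $1+q<0$ at some $r$. There $1+\lambda$ passes from $1$ to a negative limit. It therefore vanishes at a finite time, and $\rho$ blows up.

\subsection{Proof of (iii)}

For a solution in $\mathcal F$, the central density $\rho_c=z_2/t^2$ and Hubble rate $H_c=w_0/t$ are those of a $k<0$ Friedmann spacetime. Thus $H_c>0$ and $0<\rho_c<3H_c^2$.

Write the solution near the center in LTB form \cite{Bo}, with areal radius $R$ and conserved mass function $m$. Since $m/R^3$ is smooth, even and positive, $2m=\frac49r^3$ defines a smooth comoving radius $r$. With $a=R/r$, the LTB equation is
\begin{align*}
\dot a^2=K(r)+\frac4{9a},
\end{align*}
where $K$ is smooth and even. At the center, $3K/a^2=3H_c^2-\rho_c>0$. The function $t_B=t-K^{-3/2}\Psi^{-1}(Ka)$ is independent of $t$, smooth and even. It vanishes at $r=0$ because \cite{ATV} measures time since the Big Bang at the center. So the solution has the form (\ref{LTB}) for small $r$.

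Take a smooth cutoff $\varphi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Replace $K$ and $t_B$ by
\begin{align*}
K(0)+\varphi(r/\delta)\big(K-K(0)\big),\qquad\varphi(r/\delta)\,t_B.
\end{align*}
For the new functions, $|q|+|t_B|+|rt_B'|=O(\delta^2)$. Also $0<\dot a/a<1/(t-t_B)\le2/t_0$ for $t\ge t_0$ and small $\delta$. Hence $|\lambda|\le\frac12$ for small $\delta$, and (i) applies. The solution is unchanged on $r\le\delta$.\qed

\section{Appendix: Proofs of the Energy Estimates}

\subsection{Proof of Lemma \ref{LemFinite}: Estimates on Bounded Intervals}\label{A1}

Differentiate the components of the equation with strings of at most $k$ of the fields $f_j$. These give norms equivalent to those defined by $\nabla$. They commute with $\mathcal N$, and the brackets and divergences of the $f_j$ have constant coefficients. Pair each differentiated equation with $w^2$ times the differentiated unknown and integrate by parts. The term containing $\mathcal N$ has a favorable sign and is dropped. A derivative of $w$ costs at most a constant factor.

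For (i), take $w=e^{-2d(o,\cdot)}$, so that the supremum over $o$ is equivalent to the uniformly local norm. The Moser inequalities on unit balls give
\begin{align*}
\|U(s)\|_{k,\ul}\le C\|U(s_0)\|_{k,\ul}+\int_{s_0}^sC\big(\|U\|_{4,\ul}\big)\big(1+\|U\|_{k,\ul}\big).
\end{align*}
The case $k=4$ fixes the length of the interval. Gr\"onwall's inequality then bounds the higher norms.

For (ii), the difference $V=U-\bar U$ solves the equation with coefficients $M^0(U),M^j(U)$ and source
\begin{align*}
\big(M^j(U)-M^j(\bar U)\big)f_j\bar U-\big(M^0(U)-M^0(\bar U)\big)\partial_s\bar U+F(s,U)-F(s,\bar U).
\end{align*}
The middle term occurs only when $\mathcal N=0$, and then the equation bounds $\partial_s\bar U$ and $\partial_sM^0(U)$. By (\ref{product}), the source and the commutators are bounded by $C\|V\|_{k,w}$. Thus, for every square integrable weight,
\begin{align}
\|V(s)\|_{k,w}\le C(k,L)\|V(s_0)\|_{k,w}.\label{weighted}
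\end{align}
For $\alpha=2$ this is the assertion. For $\alpha<1$ apply it to
\begin{align*}
w_{o,R}=w_o\,e^{-2\max\{d(o,\cdot)-R,\,0\}},
\end{align*}
let $R\to\infty$ by monotone convergence, and take the supremum over $o$.\qed

\subsection{Proof of Lemma \ref{LemDamp}: Damping of the Weyl Tensor}\label{A2}

Put $M^0=I-b_iJ^i$, $B^j=(\hat e_i^j-\delta_i^j)J^i$ and $V_k=\nabla^kV$. For $k\le4$,
\begin{align*}
M^0V_k'=(J^j+B^j)\nabla_jV_k-V_k+\mathcal R_k+\mathcal S_k+\nabla^kG,
\end{align*}
where
\begin{align*}
\mathcal R_k=[\nabla^k,J^j\nabla_j]V,\qquad\mathcal S_k=[\nabla^k,B^j]\nabla_jV-[\nabla^k,M^0]V'.
\end{align*}
Both $J$ and the curvature of $\gamma$ are parallel. Hence $\mathcal R_0=0$ and $|\mathcal R_k|\le C_0|V_{k-1}|$ with an absolute constant $C_0$. Equation (\ref{linear}) and (\ref{product}) give $\|V'\|_{3,w_o}\le C(\|V\|_{4,w_o}+\|G\|_{3,w_o})$, and then
\begin{align*}
\|\mathcal S_k\|_{0,w_o}\le C\delta_0\big(\|V\|_{4,w_o}+\|G\|_{3,w_o}\big).
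\end{align*}

Pair the equation for $V_k$ with $\kappa^{2k}w_o^2V_k$ and sum over $k$. By (\ref{symbol}) and $|\nabla w_o|\le\alpha w_o$, the principal term satisfies
\begin{align*}
\int\langle V_k,J^j\nabla_jV_k\rangle w_o^2=-\int\langle V_k,J^jV_k\rangle w_o\nabla_jw_o\le\alpha\int|V_k|^2w_o^2.
\end{align*}
The terms containing $B^j$ and $(M^0)'$ contribute at most $C\delta_0\int|V_k|^2w_o^2$, where (\ref{r2}) bounds $b'$. The curvature terms are not small, but they are of lower order, and
\begin{align*}
\sum_{k=1}^4\kappa^{2k}C_0\|V_k\|_{0,w_o}\|V_{k-1}\|_{0,w_o}\le C_0\kappa\sum_{k=0}^4\kappa^{2k}\|V_k\|_{0,w_o}^2.
\end{align*}
Since $|M^0-I|\le C\delta_0$, we obtain
\begin{align*}
\mathcal E\mathcal E'\le\big(\alpha-1+C_0\kappa+C(\kappa)\delta_0\big)\mathcal E^2+C(\kappa)\,\mathcal E\,\|G\|_{4,w_o}.
\end{align*}
Choose $\kappa$, and then $\delta_0$, so that the bracket is at most $-\nu_1$.

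To justify the integrations by parts, carry them out with $w_{o,R}$ in place of $w_o$ and integrate in time. The additional term is bounded by the time integral of $C\sum_k\int_{d(o,\cdot)>R}|V_k|^2w_o^2$. This tends to zero as $R\to\infty$ by dominated convergence.\qed

\section{Appendix: Comparison with Results in \cite{ATV}}

The variables of \cite{ATV} are the Schwarzschild time $\bar t$, normalized to proper time at the center, and
\begin{align*}
\xi=\frac R{\bar t},\qquad z=\frac{\rho R^2}{1-v^2},\qquad\mathrm w=\frac v\xi,
\end{align*}
where $v$ is the velocity of the dust relative to observers at fixed $R$. The following corollary gives convergence of the functions themselves throughout the light cone, with no analyticity assumption.

\begin{Corollary}
For a spacetime as in Theorem \ref{ThmLTB}(i) and any $\mu<1$, uniformly on compact subsets of $0\le\xi<1$,
\begin{align*}
\mathrm w=1+O(\bar t^{-\mu}),\qquad z=\frac{\rho_\infty\,\xi^2}{\bar t\,(1-\xi^2)^{5/2}}\big(1+O(\bar t^{-\mu})\big),
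\end{align*}
where $\rho_\infty$ is evaluated on the shell $s=\xi/\sqrt{1-\xi^2}$.
\end{Corollary}

\begin{proof}
Fix a bounded range of $s=r\sqrt K$, and write $\simeq$ for equality up to a factor $1+O(t^{-\mu})$. By Section \ref{S6}, $R\simeq ts$, $\dot R\simeq s$ and $R_s\simeq t$. For large $t$ the spacetime gradient of $R$ is spacelike, its squared length being $1-4r^2/(9a)$. The level sets of $\bar t$ are its integral curves, along which $R$ increases. They satisfy
\begin{align*}
\frac{dt}{ds}=-\frac{\dot RR_s}{1+s^2}\simeq-\frac{ts}{1+s^2},\qquad t|_{s=0}=\bar t.
\end{align*}
Hence $\bar t\simeq t\sqrt{1+s^2}$ and $\xi\simeq s/\sqrt{1+s^2}$. Also $v=\dot R/\sqrt{1+s^2}\simeq\xi$, which gives the first formula. Finally,
\begin{align*}
z\simeq\rho_\infty t^{-1}s^2(1+s^2)\simeq\rho_\infty\bar t^{-1}s^2(1+s^2)^{3/2},
\end{align*}
which gives the second.
\end{proof}

At fixed $R$ we have $\xi\to0$, so only $\rho_\infty(0)$ is seen to leading order. This is the return to a single $k<0$ Friedmann spacetime described in \cite{ATV}. At fixed $\xi>0$ the whole profile $\rho_\infty$ survives, and Theorem \ref{ThmStable} shows that this profile is stable under perturbations without symmetry.

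\end{document}
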